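\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}{Conjecture}
\newtheorem{CLA}{Claim}
\DeclareMathOperator{\df}{def}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{The overfull conjecture for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with order $n$ and maximum degree $\Delta$. Chetwynd and Hilton conjectured in 1986 that if $\Delta>n/3$, then $G$ is class 1 unless it has an overfull subgraph of maximum degree $\Delta$. Chen, Folz and Shan recently proved this for large $n$, and showed that the conclusion can fail once $\Delta$ drops below about $n/4$. In this paper, we extend the characterization to polylogarithmic $\Delta$. Let $L=(\log_2 n)^C$, where $C$ is an absolute constant, and call a subgraph $F$ \emph{$L$-full} if it has at least $\Delta/2$ vertices and more than $\Delta(|V(F)|-L)/2$ edges. We prove that the characterization holds whenever $\Delta\ge L^2$ and $G$ has at most three disjoint $L$-full subgraphs, with bipartite ones counted twice. The number three is best possible. The vertex-splitting conjecture of Hilton and Zhao extends to the same range. The main tool is a new extension lemma for edge colorings of sparse, well-connected graphs.
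\end{abstract}

\section{Introduction}

All graphs are finite and simple. By Vizing's theorem~\cite{Vizing}, the chromatic index of a graph $G$ with maximum degree $\Delta$ is $\Delta$ or $\Delta+1$, and $G$ is \emph{class 1} or \emph{class 2} accordingly. Deciding between the two is NP-complete~\cite{Holyer}. A subgraph $F$ is \emph{$\Delta$-overfull} if $|E(F)|>\Delta\lfloor|V(F)|/2\rfloor$, and such a subgraph forces $G$ to be class 2. A class 2 graph is \emph{$\Delta$-critical} if all its proper subgraphs are edge $\Delta$-colorable. A \emph{vertex-splitting} replaces a vertex $v$ by two adjacent vertices and divides the edges at $v$ between them, giving each at least one. The next two conjectures are due to Chetwynd and Hilton~\cite{CH} and to Hilton and Zhao~\cite{HZ}, respectively.

\begin{CON}[Overfull conjecture]\label{con:over}
An $n$-vertex graph with maximum degree $\Delta>n/3$ is class 1 if and only if it has no $\Delta$-overfull subgraph.
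\end{CON}

\begin{CON}[Vertex-splitting conjecture]\label{con:split}
Every vertex-splitting of a connected $n$-vertex $\Delta$-regular class 1 graph with $\Delta>n/3$ gives a $\Delta$-critical graph.
\end{CON}

One cubic example has to be excluded from Conjecture~\ref{con:split}; see~\cite{CFS}. Cao, Chen and Shan~\cite{CCS} verified that conjecture for $\Delta\ge 3n/4$, and Qi and Feng~\cite{QF} for $\Delta\ge(2n-2)/3$. For large $n$, Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} proved Conjecture~\ref{con:over} for regular graphs with $\Delta\ge n/2$, and Chen, McDonald and Shan~\cite{CMS} proved it for $\Delta\ge(1/2+o(1))n$. Very recently, Chen, Folz and Shan~\cite{CFS} settled both conjectures for large $n$, with a sharp bound near $n/4$. All these results need $\Delta$ to be linear in $n$. In the sparse range, Ferber and Jain~\cite{FJ} showed that regular graphs of even order and large degree are class 1 under a strong spectral assumption.

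We show that, once $\Delta$ is polylogarithmic, density matters only because it limits the number of disjoint subgraphs that are almost $\Delta$-regular. For a subgraph $F$ of $G$, let
\[\df(F)=\Delta|V(F)|-2|E(F)|.\]
Call $F$ \emph{$L$-full} if $|V(F)|\ge\Delta/2$ and $\df(F)<L\Delta$. The \emph{rank} of $F$ is 2 if $F$ is bipartite and 1 otherwise. Let $\nu_L(G)$ be the largest total rank of a family of vertex-disjoint $L$-full subgraphs of $G$.

\begin{THM}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph with $n\ge3$ vertices and maximum degree $\Delta$, and let $L=(\log_2 n)^C$. If $\Delta\ge L^2$ and $\nu_L(G)\le3$, then $G$ is class 1 if and only if it has no $\Delta$-overfull subgraph.
\end{THM}

\begin{COR}\label{cor:split}
Let $G$ be obtained by a vertex-splitting from a connected $\Delta$-regular class 1 graph $G_0$ of order $n-1$, and let $L=(\log_2n)^C$. If $\Delta\ge L^2$ and $\nu_{L+2}(G_0)\le3$, then $G$ is $\Delta$-critical.
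\end{COR}

An $L$-full subgraph of rank $i$ has more than $i(\Delta-2L)$ vertices. So $\nu_L(G)\le3$ whenever $n\le4\Delta-8L$, and Theorem~\ref{thm:main} contains Conjecture~\ref{con:over} for large $n$. The theorem itself allows $n$ to be as large as $2^{\Delta^{1/2C}}$. It assumes nothing about the minimum degree, and it permits arbitrarily small edge cuts. The number 3 cannot be replaced by 4, because there are class 2 graphs with no $\Delta$-overfull subgraph and at most $4\Delta+9$ vertices~\cite{CFS}.

Our proof uses the dense theorem of~\cite{CFS}, so it is not a new proof of that theorem, and it says nothing about small graphs. From~\cite{CFS} we also take the plan of coloring the edges outside a few components, balancing the missing colors, and extending the coloring inside each component. The extension theorem there applies to dense components. Our main work is Lemma~\ref{lem:ext}, which applies to components of polylogarithmic degree that need not be expanders.

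Section 2 collects notation and tools. Section 3 derives Theorem~\ref{thm:main} and Corollary~\ref{cor:split} from Lemma~\ref{lem:ext}, and Section 4 proves that lemma.

\section{Definitions and Preliminary Results}

Throughout, $\ell$ is a sufficiently large integer and $\eps=\ell^{-2}$. Apart from double covers, all graphs have at most $e^\ell$ vertices. The letter $q$ denotes an integer with $q\ge\ell^{30}$. Implicit constants are absolute, and \emph{with high probability} means with probability $1-e^{-\Omega(\ell^2)}$. We use the inequalities of Chernoff, Hoeffding, Azuma and McDiarmid, K\"onig's edge coloring theorem, and the integrality of the bipartite degree-constrained subgraph polytope without further reference.

Write $\partial U$ for the set of edges with exactly one end in $U$, and put $\df(U)=\df(G[U])$ for $U\subseteq V(G)$. Since graphs are simple,
\begin{equation}\label{eq:small}
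\df(F)\ge \Delta|V(F)|/2\qquad\text{if } |V(F)|\le\Delta/2 .
\end{equation}
The function $\df(U)$ counts the edges leaving $U$ after each vertex $v$ is joined to an extra vertex by $\Delta-d_G(v)$ parallel edges. Hence both $\df(U\cup W)+\df(U\cap W)$ and $\df(U\setminus W)+\df(W\setminus U)$ are at most $\df(U)+\df(W)$.

\begin{LEM}[Vizing's Adjacency Lemma~\cite{Vizing}]\label{lem:val}
If $xy$ is an edge of a $\Delta$-critical graph, then $x$ has at least $\Delta-d(y)+1$ neighbors of degree $\Delta$ other than $y$.
\end{LEM}

\begin{THM}[Chen, Folz and Shan~\cite{CFS}]\label{thm:cfs}
A graph of sufficiently large order $n$ with maximum degree $\Delta\ge2\lfloor(n-1)/8\rfloor$ and no $\Delta$-overfull subgraph is class 1.
\end{THM}

\subsection{Robust graphs and color systems}

The \emph{double cover} $\widehat H$ of $H$ has vertices $v^+,v^-$ for each $v\in V(H)$, and edges $u^+v^-,u^-v^+$ for each $uv\in E(H)$. If $H$ is connected, then $\widehat H$ is connected when $H$ is not bipartite, and consists of two copies of $H$ otherwise. Functions on vertices or edges of $H$ are lifted to $\widehat H$ without change of notation.

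\begin{LEM}\label{lem:cover}
Let $H\subseteq G$, let $U=X^+\cup Y^-\subseteq V(\widehat H)$, and put $D=\Delta|U|-2|E(\widehat H[U])|$. Then $H[X\cup Y]$, $H[X\cap Y]$ and the bipartite graph $H[X\setminus Y,Y\setminus X]$ all have $\df\le D$.
\end{LEM}
\begin{proof}
Apply the two inequalities following \eqref{eq:small} in $\widehat H$, to $U$ and its mirror image $X^-\cup Y^+$.
\end{proof}

A connected graph $H$ is \emph{$(d,\Lambda)$-robust} if every cut of a component of $\widehat H$ with at least $d/100$ vertices on each side has at least $d\Lambda$ edges. Smaller sets are controlled by the minimum degree. If it is at least $d/2$, then in both $H$ and $\widehat H$,
\begin{equation}\label{eq:deg}
|\partial U|\ge d|U|/4\qquad\text{for } |U|\le d/4 .
\end{equation}

A set $Z\subseteq V(H)$ is \emph{admissible} if $H-Z$ has even order and, when $H$ is bipartite, has sides of equal size. A \emph{$q$-system} on $H$ consists of a set of $d$ colors and an admissible set $Z_c$ with $|Z_c|\le q$ for each color $c$, such that each vertex $v$ lies in exactly $d-d_H(v)$ of these sets. One should think of $Z_c$ as the set of vertices at which $c$ is already used. A \emph{solution} is a partition of $E(H)$ into perfect matchings $M_c$ of $H-Z_c$, one for each color. The \emph{load} of a set of colors is the largest fraction of its colors $c$ for which $Z_c$ contains one fixed vertex. The load of the system is the load of the set of all its colors.

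\begin{LEM}\label{lem:balance}
Let $J$ have an edge $\Delta$-coloring, and let $V_1,V_2,V_3\subseteq V(J)$ be disjoint. Let $z_c\in\mathbb Z^3$ list the numbers of vertices of $V_1,V_2,V_3$ incident with color $c$. Let $\mathbb L\subseteq\mathbb Z^3$ be a lattice defined by requiring certain coordinates to be even and certain coordinates to be equal, and suppose that all differences $z_c-z_{c'}$ lie in $\mathbb L$. Then $J$ can be recolored so that each $z_c$ changes by an element of $\mathbb L$ and any two of the numbers $\|z_c\|_1$ differ by $O(1)$.
\end{LEM}
\begin{proof}
Each component of the subgraph colored $\alpha$ or $\beta$ contributes a vector in $\{-2,\dots,2\}^3$ to $z_\alpha-z_\beta\in\mathbb L$. By Dickson's lemma, a minimal nonempty multiset of such vectors with sum in $\mathbb L$ has size $O(1)$. So the components can be divided into groups of size $O(1)$, each with sum in $\mathbb L$. If $\|z_\alpha\|_1-\|z_\beta\|_1$ exceeds a large constant, then some group has a positive, bounded coordinate sum. Exchanging $\alpha$ and $\beta$ on this group decreases $\sum_c\|z_c\|_1^2$.
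\end{proof}

\subsection{Cuts and fractional matchings}

For a real function $w$ on edges, let $w(F)=\sum_{e\in F}w(e)$, and let $\deg_w(v)$ be the sum of $w$ over the edges at $v$. We identify an edge set with its indicator function. A \emph{fractional perfect matching} is a function $x\ge0$ with $\deg_x\equiv1$. By Edmonds' theorem~\cite{Edmonds}, it is a convex combination of perfect matchings if $x(\partial U)\ge1$ for all odd sets $U$. In a bipartite graph no further condition is needed.

Let $\Gamma$ be a bipartite graph, and let $s(v)=\pm1$ indicate the side of $v$. For $b\colon V(\Gamma)\to\mathbb R$, put $b[U]=\sum_{v\in U}s(v)b(v)$. The \emph{two classes} of $\partial U$ consist of the edges whose end in $U$ has $s=1$ and $s=-1$, respectively. Note that $\deg_w[U]$ is the difference between the weights of these classes. The following is a form of the max-flow min-cut theorem.

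\begin{LEM}\label{lem:flow}
If $w\ge0$ and $|b[U]|\le w(\partial U)$ for all $U\subseteq V(\Gamma)$, then there is an edge function $f$ with $|f|\le w$ and $\deg_f=b$.
\end{LEM}

\begin{LEM}\label{lem:karger}
Suppose that every cut of the connected bipartite graph $\Gamma$ has $w$-weight at least $\beta\ell^6$. Let $X(e)\in[0,\beta]$ be random variables with $\mathbb EX(e)\le w(e)$ that form independent blocks of size at most two. With high probability, $|X(F)-\mathbb EX(F)|\le\eps w(\partial U)$ for all $U$ and both classes $F$ of $\partial U$.
\end{LEM}
\begin{proof}
At most $|V(\Gamma)|^{3\alpha}$ cuts have weight at most $\alpha$ times the minimum, for $\alpha\ge1$~\cite{KS}. A cut whose weight is $\alpha$ times the minimum fails with probability $e^{-\Omega(\alpha\ell^2)}$ by Chernoff's bound. Take a union bound.
\end{proof}

Call an edge set \emph{thin} in $H$ if it accounts for at most a $1/\ell$ fraction of every cut of $\widehat H$. If the components of $\widehat H$ are $\ell^9$-edge-connected and edges are chosen independently with probability $O(\eps)$, then the chosen set is thin with high probability, by Lemma~\ref{lem:karger}.

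Put $\rho=\ell^4$. The next lemma is the cut form of R\"acke's hierarchical decomposition theorem, which gives the factor $O(\log^3|V(\Gamma)|)$. Part (b) follows from (a) by routing $sb$ along the tree of $\LL$.

\begin{LEM}[R\"acke~\cite{Racke}]\label{lem:racke}
For a connected bipartite graph $\Gamma$ with positive edge weights $w$, there is a laminar family $\LL$ of vertex sets, including all singletons, with the following properties.
\begin{enumerate}[(a)]
\item If $h$ is a nonnegative function on pairs of vertices and $h(\partial U)\le w(\partial U)$ for all $U\in\LL$, then $h(\partial U)\le\rho w(\partial U)$ for all $U$.
\item If $b[V(\Gamma)]=0$ and $|b[U]|\le w(\partial U)$ for all $U\in\LL$, then $|b[U]|\le\rho w(\partial U)$ for all $U$.
\end{enumerate}
\end{LEM}

Finally, we use Banaszczyk's theorem for an intersection of slabs.

\begin{LEM}[Banaszczyk~\cite{Ban}]\label{lem:ban}
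Given vectors $u_i$ of Euclidean norm at most $\beta$ and a family of $N\ge2$ test vectors, there are signs $\sigma_i=\pm1$ such that $|\langle\tau,\sum_i\sigma_iu_i\rangle|=O(\beta\|\tau\|_2\sqrt{\log N})$ for every test vector $\tau$.
\end{LEM}

\section{Proof of Theorem~\ref{thm:main}}

The proof rests on the following lemma, which is proved in the last section.

\begin{LEM}[Extension Lemma]\label{lem:ext}
Let $a=10^4$ and $d\ge q^{2a}$. If $H$ is $(d,q^a)$-robust, then every $q$-system on $H$ with $d$ colors and load at most $1/10$ has a solution.
\end{LEM}

We will find at most three robust pieces in $G$ and replace each of them by a dense graph. Theorem~\ref{thm:cfs} then colors the edges outside the pieces, and Lemma~\ref{lem:ext} colors the pieces.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is class 2 and has no $\Delta$-overfull subgraph. Passing to a subgraph, we may assume that $G$ is $\Delta$-critical with at most $n$ vertices. As $C$ is large and $n>\Delta\ge L^2$, also $n$ is large. Put $\ell=\lceil4\log n\rceil$, $L_0=\ell^{30}$ and $L_{i+1}=L_i^{3a}$. We may take $C$ so large that $L\ge L_4$. Since $\nu_{L_0}(G)\le\dots\le\nu_{L_4}(G)\le3$, there is $i\le3$ with $\nu_{L_i}(G)=\nu_{L_{i+1}}(G)$. Put $q=L_i^2$ and $\Lambda=q^a$. Then $\Lambda=L_{i+1}^{2/3}$ and $\Delta\ge q^{3a}$.

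Take a family of disjoint $L_i$-full subgraphs with the largest total rank. From each member delete its at most $20L_i$ vertices of degree below $0.95\Delta$. Then add all edges of $G$ between the two sides if the member was bipartite, and all edges of $G$ between its vertices otherwise. Call the resulting graphs \emph{pieces}. Each piece has minimum degree at least $0.9\Delta$ and $\df\le21L_i\Delta$. So the pieces form a family of $L_{i+1}$-full subgraphs with the largest total rank, and no rank has changed.

\begin{CLA}\label{cl:robust}
Every piece $H$ is $(\Delta,\Lambda)$-robust.
\end{CLA}

Let $L'=\Lambda+42L_i<L_{i+1}$. By \eqref{eq:small}, a subgraph with $\df<L'\Delta$ is $L_{i+1}$-full or has fewer than $2L'$ vertices. Suppose that $H$ is bipartite and has a cut with fewer than $\Delta\Lambda$ edges and at least $\Delta/100$ vertices on each side. Then both sides induce $L_{i+1}$-full subgraphs, and replacing $H$ by them increases the total rank.

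Suppose that $H$ is not bipartite and that $\widehat H$ has such a cut, with one side $X^+\cup Y^-$. Applying Lemma~\ref{lem:cover} to both sides shows that the disjoint graphs $H[X\cap Y]$, $H-(X\cup Y)$ and $H[X\setminus Y,Y\setminus X]$ all have $\df<L'\Delta$. Either the last is $L_{i+1}$-full, or it has fewer than $2L'$ vertices and the first two are both $L_{i+1}$-full. Again the total rank can be increased. Together with \eqref{eq:deg}, this also shows that $H$ is connected, and proves the claim.

\medskip
Let $R$ be the set of vertices outside the pieces. Let $R_1$ consist of the vertices of $R$ with at least $\Delta/20$ neighbors in the pieces, and let $R_0=R\setminus R_1$. Then $|R_1|=O(L_i)$. Hence $O(L_i\Delta)$ edges leave $R_0$, and at most $\Delta/10$ of them meet any one vertex of $R_0$.

\begin{CLA}\label{cl:indep}
The set $R_0$ is independent.
\end{CLA}

Otherwise $G-E(G[R_0])$ has an edge $\Delta$-coloring. By Lemma~\ref{lem:balance}, we may assume that for every color $c$ the set $Z_c$ of vertices of $R_0$ incident with $c$ has size $O(L_i)$.

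Let $K$ be a $\Delta$-regular Cayley graph of $\mathbb Z_2^m$, where $n^3\le2^m<2n^3$, whose nontrivial eigenvalues have absolute value at most $\Delta/2$. Random generators give such a graph by Hoeffding's inequality, as in~\cite{AR}. The graph $K$ has a perfect matching, and $|\partial U|\ge\Delta|U|/4$ whenever $U$ contains at most half of the vertices of $\widehat K$.

Join each $v\in R_0$ to $\Delta-d_G(v)$ vertices of $K$. For each color $c$ with $|R_0\setminus Z_c|$ odd, add one vertex of $K$ to $Z_c$. Use distinct vertices of $K$ for all these purposes. Their number is even, since $\sum_c|(R_0\cup V(K))\setminus Z_c|$ is even. So we can choose them to be the ends of a matching of $K$, which we delete. Together with $G[R_0]$, this gives a graph $H$.

Consider a cut of $\widehat H$ with at least $\Delta/100$ vertices on each side. Let $U$ be a side containing $u\le|V(K)|$ vertices of $\widehat K$. If $u\ge5\Lambda$, then $|\partial U|\ge(\Delta/4-1)u\ge\Delta\Lambda$. Otherwise $U$ projects onto at least $\Delta/400$ vertices of $R_0$. As $G[R_0]$ has no $L_{i+1}$-full subgraph, \eqref{eq:small} and Lemma~\ref{lem:cover} give
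\[|\partial U|\ge L_{i+1}\Delta-O(L_i\Delta)-u\ge\Delta\Lambda .\]
Thus $H$ is $(\Delta,\Lambda)$-robust and not bipartite, and the sets $Z_c$ form a $q$-system of load at most $1/10$. A solution given by Lemma~\ref{lem:ext} completes an edge $\Delta$-coloring of $G$. This contradiction proves the claim.

\medskip
In particular, there is at least one piece. Form $J$ from $G$ by deleting the edges of the pieces and attaching $\Delta-d_G(v)$ leaves to each vertex $v$ of a piece. Then $|E(J)|=O(L_i\Delta)\le q\Delta$, and all vertices outside $R_1$ have degree at most $\Delta/10$ in $J$. A \emph{cell} is the vertex set of a non-bipartite piece, a side of a bipartite piece, or $R_0$. There are at most three cells other than $R_0$.

Call a set \emph{basic} if it is the union of the vertex sets of some pieces and at most $\Delta/10$ vertices of $R$. Call a basic set $W$ \emph{tight} if $\df(W)<\Delta^{2/3}$. If two tight sets $W,W'$ contain the same pieces, then $\df(W\setminus W')+\df(W'\setminus W)<2\Delta^{2/3}$, so $W=W'$ by \eqref{eq:small}. Hence there are at most eight tight sets.

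Declare the following vertices of $G$ to be \emph{fixed}: the vertices of $R_1$, those of degree at least $\Delta^{1/3}$ in $J$, both ends of each edge of $G$ leaving a tight set, and the vertices of degree less than $\Delta$ in a tight set. There are at most $\Delta/100$ fixed vertices. All other vertices of $G$ are \emph{light}.

\medskip\noindent{\bf The dense model.}
In each cell of a piece, replace the light vertices by between $1.2\Delta$ and $1.25\Delta$ \emph{new} vertices. Choose these numbers so that each piece keeps the parity of its order, and each bipartite piece keeps the difference between the sizes of its sides. This is possible because that difference is at most $21L_i$. Replace the light vertices of $R_0$ by $\lfloor\Delta/100\rfloor$ new vertices.

A \emph{bundle} is the set of all edges of $J$ from one fixed vertex to the light vertices of one cell. It is \emph{large} if it has at least $\Delta^{1/2}$ edges. There are at most $q\Delta^{1/2}$ large bundles. None goes to $R_0$, since by Lemma~\ref{lem:val} a neighbor of a light vertex of $R_0$ has fewer than $\Delta^{1/3}$ neighbors of degree less than $\Delta$. Let $J_0$ be $J$ without the large bundles.

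Map the light vertices, one at a time, to new vertices of their own cells, carrying along their edges in $J_0$. When placing $v$, avoid the new vertices that have already received more than $\Delta^{1/3}$ edge ends. Also avoid those that would create a loop or parallel edges, and the images of vertices that share a light neighbor with $v$. This excludes only $O(q\Delta^{2/3}+\Delta^{5/6})$ choices. Then reattach the edges of each large bundle to distinct new vertices of its cell. We obtain a simple graph $J'$ in which every new vertex has degree less than $\Delta^{2/3}/2$. Each cell has the same degree sum in $J'$ as in $J$.

On the fixed and new vertices of each piece, place a graph with degrees $\Delta-d_{J'}(v)$, bipartite with the same cells if the piece was bipartite. These degrees lie in $[0.9\Delta,\Delta]$, and the cells have sizes in $[1.2\Delta,1.3\Delta]$. For a non-bipartite piece the degree sum is even, and the Erd\H{o}s--Gallai inequalities hold. For a bipartite piece both sides have the same degree sum $D$. Giving each pair across the sides the product of its two degrees divided by $D$ is a fractional solution with weights at most 1, so an integral one exists. Call these graphs the \emph{model pieces}. Let $G'$ be their union with $J'$, with the attached leaves removed. Then $G'$ is simple, has maximum degree at most $\Delta$, and has fewer than $4\Delta$ vertices.

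\begin{CLA}\label{cl:model}
The graph $G'$ has no $\Delta$-overfull subgraph.
\end{CLA}

Suppose that $U$ is an odd set with $\df(U)<\Delta$ in $G'$. In a model piece, a cut whose smaller side has $m\ge2$ vertices has more than $\Delta$ edges. Indeed, it has at least $m(0.9\Delta-m)$ edges in the non-bipartite case, and at least $m(0.9\Delta-m/2)$ in the bipartite case. A vertex separated from the rest of its model piece contributes at least $0.9\Delta$ to $\df(U)$, and so does a new vertex of $R_0$ that lies in $U$. Hence $U$ differs in at most one vertex $z$ from a union $W$ of model pieces and fixed vertices of $R$. The corresponding basic set $W^*$ of $G$ has the same parity as $W$, and $\df(W^*)=\df(W)$. Since $G$ has no $\Delta$-overfull subgraph, $U\ne W$.

Now $\df(W)$ counts the edges of $J'$ leaving $W$, including those going to leaves, together with the deficiencies of the vertices of $W\cap R$. If $z$ lies in a model piece, then $\df(U)=\df(W)+\Delta-2\tau$, where $\tau$ is the number of those edges at $z$. The same formula holds if $z$ is a new vertex of $R_0$. If $z$ is fixed, the same computation in $G$ makes $W^*\mathbin{\triangle}\{z\}$ overfull. So $z$ is new, and $\df(W)<2\tau<\Delta^{2/3}$. Thus $W^*$ is tight, and none of the counted edges has a new end. This gives $\tau=0$, a contradiction, and proves the claim.

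\medskip
By Theorem~\ref{thm:cfs}, or by Vizing's theorem if $\Delta(G')<\Delta$, the graph $G'$ has an edge $\Delta$-coloring. Extend it to the leaves and restrict it to $J'$. For every color and every model piece, the vertices incident with that color in $J'$ form an admissible set. By Lemma~\ref{lem:balance}, we can keep this property while ensuring that every color meets at most $q$ vertices of the model pieces.

Give each edge of $J_0$ the color of its image. This coloring is proper. Treat the large bundles in turn, distributing the colors of the image of each bundle among its edges. Each edge must avoid fewer than $\Delta^{1/3}$ colors at its light end, and each color is excluded from at most $q$ edges. As the bundle has at least $\Delta^{1/2}$ edges, Hall's theorem gives a proper assignment.

Each color now meets as many vertices of each cell in $J$ as in $J'$. So the vertices incident with each color define, on every piece, a $q$-system of load at most $1/10$. By Claim~\ref{cl:robust} and Lemma~\ref{lem:ext}, these systems have solutions. Together with the coloring of $J$, they give an edge $\Delta$-coloring of $G$, a contradiction.
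\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:split}]
Deleting the two split vertices from an $L$-full subgraph of $G$ leaves an $(L+2)$-full subgraph of $G_0$, so $\nu_L(G)\le3$. The rest follows the corresponding deduction in~\cite{CFS}. The order $n$ is odd and $|E(G)|=\Delta(n-1)/2+1$, so $G$ is class 2. Let $U$ be a proper odd subset of $V(G)$. If $U$ misses a split vertex, then $G[U]$ is isomorphic to a subgraph of $G_0$ and is not $\Delta$-overfull. Otherwise, contracting the edge between the split vertices gives a proper subset of $V(G_0)$ of even size $|U|-1$. Since $G_0$ is connected, this set spans at most $\Delta(|U|-1)/2-1$ edges, so $G[U]$ is again not $\Delta$-overfull. Theorem~\ref{thm:main} now shows that $G-e$ is edge $\Delta$-colorable for every edge $e$.
\end{proof}

\section{Proof of Lemma~\ref{lem:ext}}

As in the dense case (see~\cite{CMS}), we remove matchings until K\"onig's theorem applies. Two difficulties arise in sparse graphs. A random bipartition can be too unbalanced for the cuts of $H$, and K\"onig's theorem cannot respect the sets $Z_c$. Lemma~\ref{lem:sign} deals with the first. For the second, we divide $H$ into two parts and finish each part with colors whose sets $Z_c$ avoid that part.

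\subsection{Removing matchings}

A weighting $w$ of $E(H)$ is \emph{standard}, with respect to $d$ and $q$, if
\[\frac1{2d}\le w\le\frac5d,\qquad \max_v|1-\deg_w(v)|\le\frac1q,\qquad \sum_v|1-\deg_w(v)|\le2q .\]
Suppose that $H$ has a $q$-system with $d\ge2q^2$ colors and load at most $1/4$. Put $\gamma_v=d/d_H(v)\le4/3$, so that $\sum_v(\gamma_v-1)\le4q/3$. The \emph{natural weighting} $w(uv)=\gamma_u\gamma_v/d$ is standard, because $\deg_w(v)$ is the average of $\gamma_u$ over the neighbors of $v$. It also satisfies $w(F)\le|F|/d+O(q)$ for every edge set $F$.

If $H$ is $(d,\Lambda)$-robust, $w$ is standard, and $U$ contains at most half of a component of $\widehat H$, then
\begin{equation}\label{eq:wcut}
w(\partial U)\ge\min\{|U|,\Lambda\}/2 .
\end{equation}
For $|U|\le d/100$ this follows from $w\le5/d$, and for larger $U$ from robustness.

A spanning subgraph $P$ of $H$ is a \emph{$t$-sample} if $|t\,w(F\cap E(\widehat P))-w(F)|\le\eps w(\partial U)$ for both classes $F$ of every cut $\partial U$ of $\widehat H$. The graph $H$ is itself a 1-sample. If $t\le d/q^2$ and the edges are assigned independently and uniformly to $t$ parts, then with high probability all parts are $t$-samples, by Lemma~\ref{lem:karger}.

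\begin{LEM}\label{lem:frac}
Let $H$ be $(d,q^2)$-robust with a standard weighting $w$, and let $P$ be a $t$-sample with $1\le t\le d/q^2$. Let $Z$ be admissible with $|Z|\le q$, and let $\beta\colon V(H)\setminus Z\to\mathbb R$. For each component $K$ of $\widehat H$, let $K'$ be its vertex set without the copies of $Z$. Suppose that $\beta[K']=0$, and that $|\beta[U]|\le\eps w(\partial U)$ whenever $U\subseteq K'$ and $|U|\le|K'|/2$.

Then $P-Z$ has a weighting $y=(1\pm5\eps)tw$ with $\deg_y=1-\beta$. Moreover, every fractional perfect matching $x\ge y$ of a graph on $V(H)\setminus Z$ with $x\le6/q^2$ is a convex combination of perfect matchings.
\end{LEM}
\begin{proof}
Let $y_0=tw$ on $P-Z$, and let $b=1-\beta-\deg_{y_0}$. Admissibility gives $b[K']=0$, so it suffices to consider $|U|\le|K'|/2$. The errors $|1-\deg_w|$ and the $tw$-weight of the edges of $P$ going to $Z$ amount to $O(1/q)$ at each vertex and to $O(q)$ in total. By \eqref{eq:wcut}, their sum over $U$ is $O(1/q)w(\partial U)$. The sample property now gives
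\[|b[U]|\le4\eps w(\partial U)\qquad\text{and}\qquad y_0(\partial U)\ge(1-3\eps)w(\partial U).\]
Apply Lemma~\ref{lem:flow} in the double cover, and average over the two copies of each edge, to obtain $y$.

Consider an odd cut whose smaller side has $m$ vertices. If $m\le q/3$, its $x$-weight is at least $m-6m(m-1)/q^2\ge1$. Otherwise its $y$-weight exceeds 1 by \eqref{eq:wcut}. So Edmonds' theorem applies.
\end{proof}

Unless stated otherwise, we use Lemma~\ref{lem:frac} with $\beta=0$.

\begin{LEM}\label{lem:reduce}
Let $H$ be $(d,2q^2)$-robust, with a $q$-system of $d\ge q^{11}$ colors and load at most $1/5$. Let $\KK$ be a set of $r=q^{10}$ colors with load at most $1/5$. Then there are edge-disjoint perfect matchings $M_c$ of $H-Z_c$ for all $c\notin\KK$.
\end{LEM}
\begin{proof}
List the colors with $\KK$ first and the others in random order. By Hoeffding's inequality, we may assume that the first $j$ colors have load at most $1/4$ for all $j\ge r$. We remove matchings starting from the end of the list. Call a cut of a component of $\widehat H$ \emph{tracked} if both sides have at least $r/100$ vertices. We maintain that, when $j$ colors remain, every tracked cut has at least $j\lambda$ remaining edges, where $q^2\le\lambda\le2q^2$. Initially we may take $\lambda=2q^2$, by \eqref{eq:deg}.

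In one round, put $t=\lfloor j/q^2\rfloor$ and $m=\min\{\lfloor t/10\rfloor,j-r\}$. Partition the remaining edges into $t$-samples for the natural weighting, and assign distinct samples to the last $m$ colors. Independently for each of these colors, choose a random perfect matching with the edge probabilities given by Lemma~\ref{lem:frac}.

Consider a tracked cut with $N$ remaining edges. Each matching uses at most $5N/t$ of them, and at most $(1+9\eps)N/j$ in expectation. If $N>4jq^2$, then at least $2jq^2$ edges survive the round. All cuts have at least $j/4$ edges, so only $e^{O(q^2\ell)}$ cuts have $N\le4jq^2$~\cite{KS}. For each of them, the probability that the matchings use $\eps tN/j$ more edges than expected is $e^{-\Omega(\eps^2j/q^6)}\le e^{-q^3}$. So we can choose the matchings so that every such cut keeps at least
\[N\Big(1-\frac mj-\frac{10\eps t}j\Big)\ge(j-m)\lambda\Big(1-\frac{11\eps}{q^2}\Big)\]
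edges. There are $O(q^2\ell)$ rounds, so in total $\lambda$ is multiplied by $1-O(\eps\ell)>1/2$.
\end{proof}

\subsection{A balanced bipartition}

\begin{LEM}\label{lem:sign}
Let $H$ be a $(d,q^3)$-robust graph of even order, with $d\ge q^5$ and with a fractional perfect matching $x$ such that $1/(2d)\le x\le2/d$. Let $\sigma_0$ assign signs $\pm1$ with sum zero to at most $q$ vertices. Then $\sigma_0$ extends to $\sigma\colon V(H)\to\{\pm1\}$ with sum zero and with the following properties, where $C_\sigma$ is the spanning subgraph formed by the edges whose ends have opposite signs.
\begin{enumerate}[(i)]
\item Every vertex has at least $d/q$ neighbors of each sign.
\item The graph $C_\sigma$ has as many components as $\widehat H$, and each is $(d,q^2)$-robust.
\item The graph $C_\sigma$ has a fractional perfect matching with weights in $[0.9/d,\,4.4/d]$.
\end{enumerate}
\end{LEM}
\begin{proof}
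Put $p=\ell^{-6}$ and $\lambda=\ell q^2$. We sign the vertices in several steps, keeping the sum of the signs zero. For a partial signing $\sigma\colon V(H)\to\{0,\pm1\}$, let $\mu(v^\pm)=(1\pm\sigma(v))/2$. Let $\Gamma_\sigma$ be the subgraph of $\widehat H$ induced by the vertices with $\mu>0$, with weights
\[w_\sigma(u^+v^-)=2x(uv)\mu(u^+)\mu(v^-)\le4/d .\]
A \emph{block} is the intersection of $V(\Gamma_\sigma)$ with a component of $\widehat H$. For a subset $U$ of a block, let $|U|_*$ be the smaller of $|U|$ and the size of its complement in the block. We take $s(v^\pm)=\pm1$. Call $\sigma$ \emph{good} if
\begin{enumerate}[(a)]
\item some weighting $y=(1\pm0.1)w_\sigma$ satisfies $\deg_y=\mu$; and
\item $w_\sigma(\partial U)\ge\min\{|U|_*/3,\lambda\}$ for every subset $U$ of a block.
\end{enumerate}
Condition (a) implies $w_\sigma(\partial U)\ge|U|_*/3$ when $|U|_*\le d/100$. The zero signing is good, with $y=w_0$, and it even satisfies $w_0(\partial U)\ge\min\{|U|_*/3,q^3/4\}$.

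\begin{CLA}\label{cl:step}
Let $\sigma$ be good, and let $\mathcal F$ be a family of at most $e^{3\ell}$ edge functions $f$ on $\Gamma_\sigma$ with $|f|\le2w_\sigma$. Suppose that for each $f$, either $\deg_f=\mu$, or $\deg_f$ vanishes on the copies of the unsigned vertices. Then $\sigma$ has an extension $\sigma'$ that signs at least a $p/2$ fraction of the unsigned vertices and has the following properties.
\begin{enumerate}[(1)]
\item Every subset $U$ of a block of $\sigma'$ is the intersection of $V(\Gamma_{\sigma'})$ with a subset $U'$ of a block of $\sigma$ such that $w_\sigma(\partial U')\le2w_{\sigma'}(\partial U)$.
\item For each $f\in\mathcal F$ there is $f'$ on $\Gamma_{\sigma'}$ with $\deg_{f'}=(\mu'/\mu)\deg_f$ and $|f'/w_{\sigma'}-f/w_\sigma|\le6\rho p^2$.
\end{enumerate}
If $\sigma=0$, we may also require that $\sigma'$ extends $\sigma_0$ and that every vertex has at least $pd/20$ neighbors of each sign.
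\end{CLA}

Write $w=w_\sigma$, and let $\LL$ be the union of the families given by Lemma~\ref{lem:racke} for the blocks. Call $U\in\LL$ \emph{small} if $|U|_*\le3\lambda$, and \emph{large} otherwise. For large $U$, let $c_v=O(1)$ be the weight of the edges of $\partial U$ at the copies of $v$. Then $\sum_vc_v\le2w(\partial U)$ and $w(\partial U)\ge\lambda$.

Suppose first that at least $q$ vertices are unsigned. Put each of them in a set $S$ independently with probability $p$, leaving out the domain of $\sigma_0$ in the first step. Let $S^\pm$ be the set of copies of vertices of $S$. By the inequalities of Chernoff and McDiarmid, we can choose $S$ so that it contains at least a $0.9p$ fraction of the available vertices and the following bounds hold. The edges from any vertex to $S^\pm$ have weight at most $2p$, and for every large $U\in\LL$,
\begin{equation}\label{eq:S}
\sum_{v\in S}c_v\le2.5p\,w(\partial U),\qquad w(\partial U\cap E(\Gamma_\sigma[S^\pm]))\le1.1p^2w(\partial U).
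\end{equation}
In the first step we may also assume that every vertex has at least $pd/3$ neighbors in $S$, since the minimum degree is at least $d/2$.

Order $V(\Gamma_\sigma)$ so that every member of $\LL$ is an interval, and hence a union of $O(\ell)$ dyadic intervals. For $v\in S$, form a vector consisting of the unit vector indexed by $v$, the number of copies of $v$ in each dyadic interval, and a final coordinate 1. Its norm is $O(\sqrt\ell)$. By Lemma~\ref{lem:ban}, for any $e^{O(\ell)}$ vectors $\tau\in\mathbb R^S$ fixed in advance, we can choose signs $\sigma'$ on $S$ such that
\begin{equation}\label{eq:signs}
\sum_{v\in S}\tau_v\sigma'(v)=O(\ell\|\tau\|_2),\qquad
\sum_{v\in S}|U\cap\{v^+,v^-\}|\,\sigma'(v)=O(\ell^2)\quad(U\in\LL),
\end{equation}
and $\sum_{v\in S}\sigma'(v)=O(\ell)$. We take for $\tau$ the coefficient vectors of the linear expressions below, and the indicator vectors of neighborhoods. The latter give the last assertion of the claim.

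Remove $O(\ell)$ vertices from $S$ to make the sum of the signs zero. In the first step, also add the vertices signed by $\sigma_0$. If fewer than $q$ vertices are unsigned, we instead let $S$ consist of all of them and choose any signs with sum zero; their number is even. In every case, these modifications involve $O(q)$ vertices. They change each estimate below by $O(q/d)$ at a single vertex, and by $O(q)$ for a large set. This is negligible, as $q/d$ is much smaller than $p^2$ and $q$ is much smaller than $p^2\lambda$.

To prove (1), define $h(uu')=\sum_{z\in S^\pm}w(zu)w(zu')/\deg_w(z)$. Suppose that $z$ sends weight $A_z$ into a set $U$ and weight $B_z$ into its complement. Its contribution to $h(\partial U)$ is $A_zB_z/(A_z+B_z)$, which lies between $\min\{A_z,B_z\}/2$ and $\min\{A_z,B_z\}$. So $h(\partial U)\le9p\,w(\partial U)$ for all $U\in\LL$, by the bound at single vertices when $U$ is small and by \eqref{eq:S} when $U$ is large. By Lemma~\ref{lem:racke}(a), $h(\partial U)\le9\rho p\,w(\partial U)\le w(\partial U)/4$ for all $U$.

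Given $U$ as in (1), choose $U'$ with $w(\partial U')$ minimum. Each vertex $z$ of $\Gamma_\sigma$ that is absent from $\Gamma_{\sigma'}$ then meets edges of $\partial U'$ of total weight $\min\{A_z,B_z\}$. The weights of surviving edges do not decrease. Hence $w(\partial U')\le w_{\sigma'}(\partial U)+2h(\partial U')$, which gives (1).

To prove (2), write $\mu'/\mu=1+\alpha$. Thus $\alpha(v^\pm)=\pm\sigma'(v)$ for $v\in S$, and $\alpha=0$ elsewhere. Put $g(uu')=(1+\alpha(u))(1+\alpha(u'))f(uu')$, so that $g/w_{\sigma'}=f/w$ on $\Gamma_{\sigma'}$. The error in the degrees is
\[b(u)=\deg_g(u)-(1+\alpha(u))\deg_f(u)=(1+\alpha(u))\sum_{u'}f(uu')\alpha(u').\]
It vanishes outside $\Gamma_{\sigma'}$, and by \eqref{eq:signs} it is $O(\ell/\sqrt d+q/d)$ at every vertex. We also have
\[b[U]=\sum_{u\in U,\ u'\notin U}s(u)f(uu')\big(\alpha(u)+\alpha(u')+\alpha(u)\alpha(u')\big)-\sum_{u\in U}s(u)\alpha(u)\deg_f(u).\]
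The last sum is zero, or is half of the second sum in \eqref{eq:signs}. In particular, $b[U]=0$ when $U$ is a block.

For small $U\in\LL$, the bound at single vertices gives $|b[U]|\le p^2w(\partial U)$. For large $U\in\LL$, the terms linear in $\alpha$ contribute $O(\ell\sqrt{w(\partial U)}+\ell^2+q)$ by \eqref{eq:signs}. The quadratic terms contribute at most $2.2p^2w(\partial U)+O(q)$ by \eqref{eq:S}. So $|b[U]|\le3p^2w(\partial U)$ throughout $\LL$. By Lemma~\ref{lem:racke}(b) and (1), $|b[U]|\le6\rho p^2w_{\sigma'}(\partial U)$ for all $U\subseteq V(\Gamma_{\sigma'})$. Correcting $g$ by Lemma~\ref{lem:flow} gives $f'$, and proves the claim.

\medskip
Apply the claim to $\sigma=0$ and $\mathcal F=\{y\}$, and call the result $\sigma_1$. For $u\in V(\widehat H)$, let $\pi_u$ be the uniform distribution on those neighbors of $u$ that lie in $\Gamma_{\sigma_1}$ and are copies of signed vertices. There are at least $pd/20$ such neighbors, and they survive all later steps. For $u,u'$ in the same component of $\widehat H$,
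\[|\pi_u(U)-\pi_{u'}(U)|\le\min\{1,20|U|_*/(pd)\}\le8w_{\sigma_1}(\partial U)/q^3,\]
where the last inequality uses (1) and the bound on $w_0$. By Lemma~\ref{lem:flow}, there is $f_{uu'}$ with $|f_{uu'}|\le w_{\sigma_1}$ and $s\deg_{f_{uu'}}=(q^3/8)(\pi_u-\pi_{u'})$.

Now apply the claim repeatedly, to the family consisting of $y$ and all the $f_{uu'}$. There are $O(\ell/p)$ steps, so the ratios in (2) change by $O(\rho p\ell)=O(1/\ell)$ in total. Hence (a) and the bounds $|f_{uu'}|\le2w_\sigma$ persist, and the degrees of the $f_{uu'}$ do not change.

It remains to check (b) at each step for $|U|_*>d/100$. If $w_\sigma(\partial U)<\lambda$, then the functions $f_{uu'}$ show that $|\pi_u(U)-\pi_{u'}(U)|\le16\lambda/q^3<0.1$ for all $u,u'$ in the block. Passing to the complement if necessary, we have $\pi_u(U)\le0.6$ for all these $u$. Every vertex of $U$ then has at least $pd/50$ neighbors outside $U$, along edges of weight at least $1/(2d)$. So $w_\sigma(\partial U)\ge p|U|/100>\lambda$, a contradiction.

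When all vertices are signed, $\Gamma_\sigma$ is isomorphic to $C_\sigma$. Then (b) gives (ii), (a) gives (iii), and (i) has held since the first step.
\end{proof}

\subsection{Reduction to a bipartite remainder}

\begin{LEM}\label{lem:factor}
Let $H$ be bipartite and $(d,q^4)$-robust with a standard weighting $w$, and let $q^6\le k\le d/q$. Let $Z_1,\dots,Z_k$ be admissible sets of size at most $q$, with load at most $1/5$. Choose each edge $e$ independently with probability $5kw(e)$. With high probability, the chosen edges contain a $(k,q^3)$-robust spanning subgraph on which $Z_1,\dots,Z_k$ form a $q$-system.
\end{LEM}
\begin{proof}
Lemma~\ref{lem:frac} with $t=1$ gives fractional perfect matchings of the graphs $H-Z_c$. Their sum $z$ has the required degrees, and $kw/2\le z\le1.1kw$. Divide the chosen edges at random into $A_1$ and $A_2$, so that $e$ lies in them with probabilities $kw(e)/4$ and $19kw(e)/4$. Give $e$ weight 1 if $e\in A_1$, and weight
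\[\frac{4z(e)-kw(e)}{19kw(e)}\in[1/19,1/5]\]
if $e\in A_2$. The expected weight of $e$ is $z(e)$.

By Lemma~\ref{lem:karger}, the resulting error $b$ in the degrees satisfies $|b[U]|\le4\eps kw(\partial U)$ for all $U$. Moreover, $|A_1\cap\partial U|\ge kw(\partial U)/5$ and $|A_2\cap\partial U|\ge4kw(\partial U)$. So Lemma~\ref{lem:flow} corrects the degrees by changing only weights on $A_2$, which stay in $[0,1]$. By integrality, $A_1$ and some subset of $A_2$ form a graph with the required degrees. Robustness follows from the bound for $A_1$ and \eqref{eq:wcut}.
\end{proof}

\begin{LEM}\label{lem:down}
Put $k=q^{15}$, $r=q^{10}$ and $k'=k+r-q^{12}$. Let $H$ be $(d,q^4)$-robust, with a $q$-system of $d\ge q^{70}$ colors. Let $\KK_1,\KK_2$ be disjoint sets of $k$ and $r$ colors. Suppose that the system, $\KK_1$ and $\KK_2$ all have load at most $1/6$.

Let $D$ be a spanning bipartite subgraph of $H$ such that either $D$ is connected, or $H$ is bipartite and $D$ has two components. Suppose that each component of $D$ is $(d,q^4)$-robust, has a standard weighting, and meets each $Z_c$ with $c\in\KK_1\cup\KK_2$ in a set that is admissible for that component. Let $X$ be a set of at most $q^{17}$ vertices.

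Then there are a set $\KK\subseteq\KK_1\cup\KK_2$ of $k'$ colors and edge-disjoint perfect matchings $M_c$ of $H-Z_c$, for all $c\notin\KK$, with the following properties. The remaining edges lie in $D$ and form a $(k',q^2)$-robust spanning subgraph of each component of $D$. No path of at most two remaining edges joins two vertices of $X$.
\end{LEM}
\begin{proof}
Apply Lemma~\ref{lem:factor} to each component of $D$, with the colors of $\KK_1$, and let $B$ be the union of the resulting graphs. The random set containing $B$ is thin in $H$ with high probability. The expected number of paths of length at most two that it contains between vertices of $X$ is $O(|X|^2k^2/d)=o(1)$. So we may assume that $B$ is thin and contains no such path. Lemma~\ref{lem:reduce}, applied to $H-E(B)$, removes matchings for all colors outside $\KK_1\cup\KK_2$. Let $R_0$ be the graph left over from $H-E(B)$. Its degrees are $r-|\{c\in\KK_2:v\in Z_c\}|$.

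We cover $R_0$ by $q^{12}$ further matchings. Let $w$ be the natural weighting of $B$, and partition $E(B)$ into $q^{13}$ samples $P_j$ for $w$. Let $s$ indicate the sides of $H$ if $H$ is bipartite, and the sides of $D$ otherwise. Let $R_j$ be the part of $R_0$ still uncovered after $j$ rounds, and put $g_j=\deg_{R_j}$. Since all matchings will avoid admissible sets, $g_j[K]=0$ for each component $K$ of $B$. Let $\LL$ be the union of the families given by Lemma~\ref{lem:racke} for these components. We continue as long as
\begin{equation}\label{eq:inv}
|g_j[U]|\le\ell r\,w(\partial U)\qquad\text{for all }U\in\LL .
\end{equation}

Fix one component $K$. The edges of $R_j$ that contribute to $g_j[K]$ all contribute the same absolute value, so they can be paired with opposite signs. If there is a second component, each pair also contributes zero to it. Choose $c$ uniformly among the unused colors of $\KK_1$. Obtain $R_j'$ from $R_j$ by deleting the edges that meet $Z_c$, together with their partners. At most $2qr$ edges are deleted. By the bound on the load, each edge of $R_j$ lies in $R_j'$ with probability at least $1/4$.

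Put $\theta=q^{-11}$ and $\beta=\theta\deg_{R_j'}$. By \eqref{eq:inv}, Lemma~\ref{lem:racke}(b) and \eqref{eq:wcut}, the function $\beta$ satisfies the hypothesis of Lemma~\ref{lem:frac} on each component of $B$, since $\theta\rho\ell r$ is much smaller than $\eps$. Let $y$ be the weighting of $P_j-Z_c$ given by that lemma. Adding weight $\theta$ on each edge of $R_j'$ gives a fractional perfect matching of $H-Z_c$. It is a convex combination of perfect matchings, by Lemma~\ref{lem:frac} if $B$ is connected, and because $H$ is bipartite otherwise. Choose $M_c$ at random with these edge probabilities.

We show that \eqref{eq:inv} holds in all rounds with high probability. If $U$ or its complement in its component has at most $q^2$ vertices, it follows from $g_j\le r$ and \eqref{eq:wcut}. Otherwise $w(\partial U)\ge q^2/2$. Writing $\mathbf 1$ for the all-ones function, we have $|\mathbf 1[U]|\le w(\partial U)+2q$, and so $g_0[U]=O(rw(\partial U))$. In round $j$,
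\[\deg_{M_c\cap R_j}[U]=\mathbf 1[U\setminus Z_c]-\deg_{M_c\cap P_j}[U].\]
The last term has absolute value at most $|P_j\cap\partial U|\le4q^2w(\partial U)$. Given the past and $c$, the left side has expectation $\theta g_j[U]+O(\theta qr)$. Therefore
\[g_{j+1}[U]=(1-\theta)g_j[U]+\xi_j+O(\theta qr),\]
where the $\xi_j$ are martingale differences with $|\xi_j|\le8q^2w(\partial U)$. As $\sum_i(1-\theta)^{2i}\le1/\theta$, Azuma's inequality shows that with high probability
\[|g_j[U]|\le|g_0[U]|+O(qr)+\ell q^2\theta^{-1/2}w(\partial U)=O(rw(\partial U))\]
for all $j$ and all these $U$. This proves \eqref{eq:inv}.

The probability that all rounds are carried out and a given edge of $R_0$ stays uncovered is at most $(1-\theta/4)^{q^{12}}\le e^{-q/4}$. So in some outcome $R_0$ is covered completely. Only a $1/q$ fraction of the samples is used, so each cut of $B$ loses an $O(1/q)$ fraction of its edges. With \eqref{eq:deg}, this gives the required robustness.
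\end{proof}

\subsection{Completing the proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:ext}]
We first arrange that the empty set is admissible. If $H$ is bipartite, let $F$ consist of vertices of the larger side, as many as the difference between the sizes of the sides. This difference is at most $q$. If $H$ is not bipartite, let $F$ consist of one vertex if the order is odd, and be empty otherwise.

For each $v\in F$ in turn, give the edges $vu$ distinct colors $c$ with $u,v\notin Z_c$, and add $u$ to $Z_c$. Hall's theorem allows this, since $d_H(v)\ge0.9d$, each edge excludes at most $d/10+q$ of the colors available at $v$, and each color excludes at most $2q$ edges. Then delete $F$ from $H$ and from all sets $Z_c$. We obtain a $2q$-system of load at most $0.101$ on a $(d,q^a/2)$-robust graph.

\medskip\noindent{\bf Case 1: $H$ is bipartite.}
We solve this case under weaker assumptions, which the system above satisfies with $2q$ in place of $q$. Assume only that the sides $A,A'$ have equal size, that $H$ is $(d,q^{312})$-robust with $d\ge q^{520}$, and that we have a $q$-system of load at most $1/8$. Call a set \emph{balanced} if it meets $A$ and $A'$ equally. Every $Z_c$ is balanced.

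Choose at random disjoint sets $\KK_1,\KK_2$ of $q^{15}$ and $q^{10}$ colors, each of load at most $1/7$. Let $X$ be a smallest balanced set containing all $Z_c$ with $c\in\KK_1\cup\KK_2$, so that $|X|\le4q^{16}$. Put $q'=q^{17}$, and let $\KK_3$ be a set of $m=(q')^6$ further colors. Let $Y$ be a smallest balanced set, disjoint from $X$, such that $Z_c\subseteq X\cup Y$ for all $c\in\KK_3$. Then $|X\cup Y|\le q^{104}$.

Lemma~\ref{lem:frac}, applied to the natural weighting with $t=1$ and $Z=\emptyset$, gives a fractional perfect matching suitable for Lemma~\ref{lem:sign}. Apply that lemma with parameter $q^{104}$. One component $D_1$ of $C_\sigma$ consists of the positive vertices of $A$ and the negative vertices of $A'$. The other component $D_2$ consists of the remaining vertices. Both are balanced and $(d,q^{208})$-robust. We prescribe the signs so that $Y\subseteq V(D_1)$ and $X\subseteq V(D_2)$.

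We set aside edges for the colors of $\KK_3$ as follows. For each $c\in\KK_3$, match $X\setminus Z_c$ into $V(D_1)\setminus Y$, using distinct edges for distinct colors. This can be done greedily by Lemma~\ref{lem:sign}(i). The vertices of $D_1$ that are matched in this way or lie in $Z_c$ form a balanced set of size at most $q'$. Partition $D_1$ at random into $\ell^2m$ samples. Using the first $m$ of them and Lemma~\ref{lem:frac} with parameter $q'$, extend these matchings to edge-disjoint matchings that cover exactly $(V(D_1)\cup X)\setminus Z_c$, for $c\in\KK_3$.

The graph $D_2-X$ is $(d,(q')^4)$-robust, and has a standard weighting by Lemma~\ref{lem:frac}. So Lemma~\ref{lem:factor}, with parameter $q'$ and empty sets, gives an $m$-regular $(m,(q')^3)$-robust spanning subgraph $B'$ of $D_2-X$.

Delete $B'$ and these $m$ matchings from $H$. What remains carries the system with $\KK_3$ removed. Apart from at most $m|X|$ edges between $D_1$ and $D_2$, the deleted edges lie in random sets that we may assume to be thin in $H$, $D_1$ and $D_2$. So the robustness needed for Lemma~\ref{lem:down} is retained. By Lemma~\ref{lem:flow}, we can also restore the fractional perfect matchings of $D_1$ and $D_2$, changing each remaining weight by a factor $1\pm O(1/\ell)$. These weightings are standard.

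Now apply Lemma~\ref{lem:down}. It leaves graphs $B_1\subseteq D_1$ and $B_2\subseteq D_2$, and a set $\KK$ of $k'$ colors with $Z_c\subseteq X$ for all $c\in\KK$. The graph $B_1$ is $k'$-regular and bipartite, so K\"onig's theorem colors it with $\KK$.

In $B_2$, the vertices of $X$ are nonadjacent and have disjoint neighborhoods. Color the edges of $B_2$ at each $v\in X$ bijectively with the colors $c\in\KK$ for which $v\notin Z_c$. Each $c\in\KK$ then meets a balanced set $Z_c'\subseteq V(D_2)\setminus X$ of size at most $q'$. Partition $B'$ into $k'$ samples. Lemma~\ref{lem:frac} with parameter $q'$ gives edge-disjoint perfect matchings of the graphs $B'-Z_c'$, which we color with the corresponding colors $c\in\KK$. The uncolored edges of $B'\cup B_2$ now form an $m$-regular bipartite graph on $V(D_2)\setminus X$. K\"onig's theorem colors it with $\KK_3$, and this completes a solution.

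\medskip\noindent{\bf Case 2: $H$ is not bipartite.}
Put $Q=(4q)^{200}$. As in Case 1, $H$ has a suitable fractional perfect matching. Apply Lemma~\ref{lem:sign} with parameter $Q^2$ and no prescribed signs. The graph $C_\sigma$ is connected and $(d,Q^4)$-robust. Choose at random disjoint sets $\KK_1,\KK_2$ of $Q^{15}$ and $Q^{10}$ colors, each of load at most $0.11$.

For $c\in\KK_1\cup\KK_2$, the sum of $\sigma$ over $Z_c$ is even and has absolute value at most $2q$. Make it zero by giving color $c$ to at most $q$ edges whose ends both have the minority sign, deleting these edges, and adding their ends to $Z_c$. By Lemma~\ref{lem:sign}(i), we can choose all these edges to be disjoint from one another and from the sets $Z_{c'}$ with $c'\in\KK_1\cup\KK_2$. This does not change $C_\sigma$, and it makes each such $Z_c$ admissible for $C_\sigma$.

Apply Lemma~\ref{lem:down} with parameter $Q$, with $D=C_\sigma$ and $X=\emptyset$. It leaves a $(k',Q^2)$-robust bipartite graph with sides of equal size, where $k'\ge0.99Q^{15}$. The remaining colors form a $4q$-system on this graph, with load at most $1/8$. Case 1, with $4q$ in place of $q$, solves this system and completes the proof.
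\end{proof}

\end{document}
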